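\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{lmodern}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{thm-restate}
\usepackage{enumerate}
\usepackage[algoruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Otilde}{\widetilde{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\id}{id}

\title{Purely Additive Distance Oracles with Subquadratic Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{distance oracle} (DO) of stretch $(\alpha,\beta)$ answers a query $(s,t)$ with a value between $d(s,t)$ and $\alpha\cdot d(s,t)+\beta$. For undirected graphs with edge weights in $[0,W]$, Bilò, Chechik, Choudhary, Cohen, Friedrich, and Schirneck [FOCS 2024] achieved stretch $(1{+}\eps,2W)$ with query time $O(n^c)$ and space $n^{2-\Theta(c\eps)}$. The saving over quadratic space disappears as $\eps$ tends to $0$.

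We show that the multiplicative stretch can be removed altogether. For every constant $c\in(0,1]$, we give a path-reporting DO with the purely additive stretch $(1,2W)$, query time $O(n^c)$, and space $n^{2-\Omega(c/\log(2/c))}$. The stretch is optimal, since any smaller additive error requires $\Omega(n^2)$ bits. The construction describes the answers to all queries by an implicit list of almost quadratic length and searches this list by function inversion.

As an application, we improve the distance sensitivity oracle of the same paper. For $f=o(\log n/\log\log n)$ edge failures, stretch $(1{+}\eps,2)$, and query time $O(n^\gamma)$, we obtain space $n^{2-\Omega(\gamma/(f\log(2/\gamma)))+o(1)}/\eps^{f+2}$. For constant $f$, this is truly subquadratic even for some polynomially small $\eps$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The distance matrix of a graph $G=(V,E)$ on $n$ vertices answers every distance query at once, but it takes quadratic space. A \emph{distance oracle} (DO) is a smaller substitute that may err and may take longer to respond. Its \emph{stretch} is $(\alpha,\beta)$ if the answer to each query $(s,t)$ lies between the distance $d(s,t)$ and $\alpha\cdot d(s,t)+\beta$. The stretch is \emph{purely additive} if $\alpha=1$. In the fault-tolerant version of the problem, a query also names a set $F$ of at most $f$ failing edges, and the quantity to be estimated is the distance $d(s,t,F)$ in $G-F$. A data structure for this task is an \emph{$f$-edge fault-tolerant distance sensitivity oracle} ($f$-DSO).

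This paper asks how accurate such oracles can be if the space is $O(n^{2-\delta})$ for a constant $\delta>0$ and the query time is a small power of $n$.

\subsection{Additive Distance Oracles for Static Graphs}

Thorup and Zwick~\cite{TZ05} obtained stretch $(3,0)$ in space $O(n^{3/2})$. They also observed that $\Omega(n^2)$ bits are needed to tell distance $1$ from distance at least $3$ in bipartite graphs. Any further gain in subquadratic space therefore needs an additive term. P\v{a}tra\c{s}cu and Roditty~\cite{PR14} reached stretch $(2,1)$ for unweighted graphs in space $O(n^{5/3})$.

Bilò, Chechik, Choudhary, Cohen, Friedrich, and Schirneck~\cite[Theorem~1]{BCCCFS24} brought the multiplicative stretch close to $1$. For edge weights in $[0,W]$ and a parameter $K\le\sqrt n$, their oracle has stretch $(1{+}\eps,2W)$, space $\Otilde(n^2/K)$, and query time $O(K^{\lceil 1/\eps\rceil})$. Kadria and Roditty~\cite{KR25} refined this for unweighted graphs to an error of $2\lceil d(s,t)/(2\ell)\rceil$ with query time $\Otilde(K^\ell)$. In both results the error grows linearly with the distance, and slowing this growth raises the exponent of the query time.

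Space alone does not force this behavior. Every unweighted graph has a subgraph with $\Otilde(n^{3/2})$ edges that preserves all distances up to an additive $2$~\cite{ACIM99,DHZ00}. Searching that subgraph, however, takes more than linear time.

\medskip\noindent
\textbf{Question.} \emph{Can a distance oracle for general undirected graphs combine a purely additive stretch with truly subquadratic space and a query time that is an arbitrarily small polynomial?}
\medskip

Our main result is that it can, with the same additive term $2W$ and the same space $\Otilde(n^2/K)$ as in~\cite{BCCCFS24}.

\begin{restatable}{theorem}{mainthm}
\label{thm:main}
Consider an undirected graph with $n$ vertices, $m$ edges, and weights in $[0,W]$, and an integer $K$ with $\log n\le K\le\sqrt n$. The graph has a path-reporting distance oracle with
\begin{itemize}
\item stretch $(1,2W)$,
\item space $\Otilde(n^2/K)$,
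\item query time $K^{O(\log(\log_K n))}$, plus $O(1)$ for each reported edge,
\item expected preprocessing time $\Otilde(n^3)+n^2K^{O(\log(\log_K n))}$.
\end{itemize}
The error on a query $(s,t)$ is at most twice the largest edge weight on any one shortest $s$-$t$-path. It is zero if $m\le Kn$.
\end{restatable}

Randomness affects only the duration of the preprocessing. The query algorithm is deterministic, and the bounds on stretch, space, and query time always hold. Taking $K$ to be a small power of $n$ gives the following trade-off.

\begin{corollary}
\label{cor:main}
For every constant $c\in(0,1]$, there is a $\delta=\Omega(c/\log(2/c))$ such that undirected graphs with weights in $[0,W]$ have distance oracles with stretch $(1,2W)$, space $O(n^{2-\delta})$, query time $O(n^c)$, and expected preprocessing time $\Otilde(n^3)$.
\end{corollary}

The stretch cannot be improved. In a subgraph of the complete bipartite graph with all weights equal to $W$, vertices on opposite sides have distance $W$ or at least $3W$. An oracle with additive error below $2W$ thus determines the subgraph and needs $\Omega(n^2)$ bits~\cite{TZ05}.

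At query time $O(n^c)$, the oracle of~\cite{BCCCFS24} saves about $c\eps$ in the exponent of the space. Corollary~\ref{cor:main} is better in both stretch and space once $\eps$ is below a small constant times $1/\log(2/c)$. For larger $\eps$, the earlier oracle remains smaller. We do not claim that our trade-off between space and time is optimal. In particular, we leave open whether the query time in Theorem~\ref{thm:main} can be lowered to $K^{O(1)}$ with an absolute constant in the exponent, which would give $\delta=\Omega(c)$.

\subsection{Distance Sensitivity Oracles}

Bilò et al.~\cite[Theorem~5]{BCCCFS24} also made their oracle fault-tolerant. For unweighted graphs with unique shortest paths and a constant integer $\ell$, their $f$-DSO has stretch $((1{+}\frac1\ell)(1{+}\eps),2)$, query time $O(n^\gamma/\eps^2)$, and space $n^{2-\frac{\gamma}{(\ell+1)(f+1)}+o(1)}/\eps^{f+2}$. An overall multiplicative stretch of $1+O(\eps)$ leaves a saving of only $O(\gamma\eps/f)$ in the exponent. The parameter $\ell$ comes from the static oracle, and Corollary~\ref{cor:main} lets us eliminate it.

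\begin{restatable}{theorem}{dsothm}
\label{thm:dso}
For every constant $\gamma\in(0,1]$, there is a $\delta=\Omega(\gamma/\log(2/\gamma))$ with the following property. Let $2\le f=o(\log n/\log\log n)$, $L=\lceil n^{\delta/(f+2)}\rceil$, and $L^{-1/3}\le\eps\le1$. Every undirected, unweighted graph with $n$ vertices and unique shortest paths has a randomized $f$-DSO, computable in expected polynomial time, that with high probability has
\begin{itemize}
\item stretch $(1{+}\eps,2)$, and stretch $(1,2)$ on all queries with $d(s,t,F)\le L$,
\item space $n^{2-\frac{\delta}{f+2}+o(1)}/\eps^{f+2}$,
\item query time $O(n^\gamma)$.
\end{itemize}
\end{restatable}

For constant $f$, the polynomially small value $\eps=n^{-\delta/(2(f+2)^2)}$ still gives truly subquadratic space $n^{2-\delta/(2(f+2))+o(1)}$. The remaining factor $1+\eps$ and the uniqueness assumption both come from a reduction of~\cite{BCCCFS24}, whose randomized version we use as a black box. We do not obtain a purely additive stretch for long replacement paths.

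\subsection{Related Work}

\paragraph{Distance Oracles.}
For sparse graphs, a multiplicative stretch below $2$ with non-constant query time goes back to Porat and Roditty~\cite{PoR13} and to Agarwal and Godfrey~\cite{AG13}. Chechik, Lifshitz, Kadria, and Roditty~\cite{CLKR26} recently used polynomial query time to improve the regime of large stretch and nearly linear space. Kosowski, Uzna\'nski, and Zuzic~\cite{KUZ19} showed that exact hub labelings need total size $n^{2-o(1)}$ even in sparse graphs, so the case $m\le Kn$ of Theorem~\ref{thm:main} is out of reach for that method. Alman and Vassilevska Williams~\cite{AV26} gave a data structure for the entries of a thin matrix product. Selecting a best pivot is a problem of a similar form. In our case the inner dimension is close to $n$, and we use no matrix multiplication.

\paragraph{Function Inversion.}
Hellman~\cite{Hel80} introduced time-space trade-offs for inverting a function, and Fiat and Naor~\cite{FN99} proved such trade-offs for arbitrary functions. They were applied to 3SUM-indexing by Golovnev, Guo, Horel, Park, and Vaikuntanathan~\cite{GGHPV20} and by Kopelowitz and Porat~\cite{KP19}. Aronov, Cardinal, Dallant, and Iacono~\cite{ACDI23} developed this into a general method for searching implicitly given sets, and Dinur, Golovnev, Yan, and Zhu~\cite{DGYZ26} studied how to report all preimages. We take the idea of searching an implicit list from these works. Our contribution is the construction of short implicit lists for shortest paths.

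\paragraph{Distance Sensitivity Oracles.}
Chechik, Cohen, Fiat, and Kaplan~\cite{CCFK17} achieved stretch $1+\eps$ under multiple failures in almost quadratic space. Stretch $3+\eps$ in subquadratic space is due to Bilò et al.~\cite{BCCCFKS24}. Haeupler, Long, Roeyskoe, and Saranurak~\cite{HLRS26} handle polynomially many edge failures with stretch $O(k^4)$ in space $\Otilde(f^4n^{1+1/k})$.

\subsection{Organization of the Paper}

Section~\ref{sec:overview} explains the ideas, and Section~\ref{sec:prelims} collects notation and tools. Section~\ref{sec:twopivot} contains the main new component, a data structure for shortest routes through two pivots. Section~\ref{sec:oracle} uses it to prove Theorem~\ref{thm:main} and Corollary~\ref{cor:main}. Theorem~\ref{thm:dso} is derived in Section~\ref{sec:dso}.

\section{Technical Overview}
\label{sec:overview}

We start from the usual set-up for additive approximation~\cite{ACIM99,DHZ00,CZ01}. Every vertex keeps its $K$ lightest edges, which gives a sparse graph $H$. A set $B$ of $\Otilde(n/K)$ \emph{pivots} is chosen such that each endpoint of a discarded edge is within distance $W$ of a pivot. If a shortest $s$-$t$-path leaves $H$, some pivot $p$ has $d(s,p)+d(p,t)\le d(s,t)+2W$. We must find such a pivot without scanning $B$, and we must also handle the paths that stay in $H$.

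The oracle of~\cite{BCCCFS24} looks for the pivot by searching outward from $s$ and $t$, and the depth of that search determines $\eps$. We proceed in the opposite direction. Suppose we have a list of $n^2K^{O(1)}$ routes that contains a good route for every pair, and that each entry can be computed quickly from its index. A query then asks for the preimages of $(s,t)$ under the map from indices to endpoints. Function inversion finds them with $K^{O(1)}$ evaluations of this map and $O(n^2/K)$ words of storage. The task is thus to generate such a list from a subquadratic amount of data.

\subsection{Routes Through Two Pivots}

We first consider routes that go from $x$ to a pivot $p$ in $H$, then to a pivot $q$ in $G$, and finally to $y$ in $H$. We call the quadruple $(x,p,q,y)$ a \emph{window}. Each pair $(x,y)$ has one optimal window. It stays optimal when $x$ is moved towards $p$, or $y$ towards $q$, in the stored shortest-path trees of the pivots. We can afford to store the \emph{heavy} windows, those that arise by shortening more than $K$ optimal ones. Extending heavy windows by a small step in all possible ways gives a short list. For long extensions, there are too many possibilities.

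We double the length of the extensions repeatedly. Take an optimal window whose left end lies $2k$ steps beyond a heavy window. We show that it is the union of two optimal windows, each of which lies only $k$ steps beyond a heavy one. Moreover, their overlap can be chosen not to be heavy, so only few optimal windows contain it. Given the first of the two windows, we can therefore enumerate the candidates for the second by inverting the data structure for $k$ steps. This gives a short list for $2k$ steps. Each doubling multiplies the query time by $K^{O(1)}$. Steps are measured in a recursive decomposition of the trees of depth $O(\log_K n)$, so $O(\log(\log_K n))$ doublings suffice.

\subsection{From Two Pivots to Additive Stretch \texorpdfstring{$2W$}{2W}}

The length $D_2(s,t)$ of the optimal window is not yet a good estimate. It may include two detours, and for a path inside $H$ there may be no pivot nearby. We use it to guide a search instead. The pivots are chosen so that, for each pair $(s,t)$, fewer than $K$ vertices $x$ improve on $D_2(s,t)$ in a suitable sense. For fixed $t$, a typical $x$ then helps only few sources $s$. These sources are the first vertices reached by Dijkstra's algorithm from $x$ when $D_2(\cdot,t)$ is used as a potential. This yields one more short list, and a last inversion recovers the helpful vertices $x$ from the query $(s,t)$.

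\section{Preliminaries}
\label{sec:prelims}

Graphs are simple and undirected, and have non-negative weights $w(e)$. We write $d$ for distances in the input graph $G$ and $d_H$ for distances in a graph $H$. Logarithms without a subscript have base $2$, the notation $\Otilde$ hides factors polylogarithmic in $n$, and $n$ is assumed to be sufficiently large. Space is counted in words of $O(\log n)$ bits. As in~\cite{BCCCFS24}, we assume that the length of a path fits into $O(1)$ words. Lengths are only added, subtracted, and compared. Dictionaries are sorted arrays. Reported paths may repeat vertices.

For the static oracle, we may assume that $G$ is connected. Otherwise, we store the component of each vertex and join the components by fewer than $n$ new edges of weight greater than $(n+2)W$. By the local error bound in Theorem~\ref{thm:main}, no path reported for two vertices of the same component uses a new edge.

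We use the standard greedy bound for hitting sets. Given $O(n^2)$ subsets of size $K$ of a ground set of size $O(n)$, one can find $O((n/K)\log n)$ elements meeting all of them in time $\Otilde(n^2K)$.

\medskip\noindent
\textbf{The sparse graph.}
Fix an integer $K$ with $\log n\le K\le\sqrt n$. If $G$ has at most $(K+1)n$ edges, let $H_0=G$. Otherwise, let $H_0$ consist of a spanning tree of $G$ and of the $K$ lightest edges at each vertex (all of them if the degree is smaller). In both cases, $H_0$ is connected and has at most $(K+1)n$ edges.

We bound the degrees by the usual vertex splitting. A vertex $v$ of degree $\Delta$ in $H_0$ is replaced by a path of $\lceil\Delta/K\rceil$ \emph{copies} joined by edges of weight $0$, and each copy receives at most $K$ of the edges of $v$. Call the resulting graph $H$ and its vertex set $U$. Then $H$ is connected, has maximum degree at most $K+2$, and $n\le|U|\le4n$. We identify each $v\in V$ with its first copy. We extend $d$ to $U$ by treating each copy like its original. The extension satisfies the triangle inequality and $d\le d_H$.

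\medskip\noindent
\textbf{Function inversion.}
A value of a function is \emph{$\sigma$-frequent} if it has more than $\sigma$ preimages. A function on $N$ points has at most $N/\sigma$ such values. The next lemma is a weak form of known results~\cite{Hel80,FN99,DGYZ26}. For completeness, we prove the version we need, using chains in the style of Oechslin's rainbow tables~\cite{Oec03}.

\begin{lemma}
\label{lem:invert}
Let $\varphi$ map $\{0,\dots,N-1\}$, where $N\le n^{O(1)}$, to strings of $O(\log n)$ bits. Suppose that $\varphi$ can be evaluated deterministically in time $\tau\ge1$, and let $\sigma\ge\log n$ be an integer. With $O(N/\sigma)$ additional words, one can decide whether a given value $y$ is $\sigma$-frequent and, if it is not, list $\varphi^{-1}(y)$. This takes deterministic time $\sigma^{O(1)}\tau$. The preprocessing takes expected time $N\sigma^{O(1)}\tau$.
\end{lemma}

\begin{proof}
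If $N<\sigma^6$, we evaluate $\varphi$ everywhere at query time. Otherwise, we store the $\sigma$-frequent values and add dummy points so that $N$ becomes a power of two. Define $\psi(x)=(0,\varphi(x))$ if $x$ is not a dummy and $\varphi(x)$ is not $\sigma$-frequent, and $\psi(x)=(1,x)$ otherwise. Every value of $\psi$ has at most $\sigma$ preimages, and it suffices to invert $\psi$.

Put $\ell=\sigma^2$ and $M=\lfloor N/(4\sigma^3)\rfloor\ge N/(8\sigma^3)$. To build one \emph{table}, draw independent, uniformly random affine maps $h_1,\dots,h_\ell$ over $\mathbb F_2$ from strings of a fixed length $O(\log n)$ to strings of length $\log N$. Each $h_i$ sends any two distinct strings to independent uniform points of the domain. For $1\le j\le M$, \emph{chain} $j$ is defined by
\[
y^j_0=j,\qquad x^j_i=h_i(y^j_{i-1}),\qquad y^j_i=\psi(x^j_i)\qquad(1\le i\le\ell).
\]
The table stores the maps $h_i$, and the pair $(y^j_\ell,j)$ for each chain whose last value $y_\ell^j$ is not the last value of another chain. It \emph{covers} the points $x^j_i$ of these chains.

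We claim that a fixed point $x$ is covered with probability at least $1/(16\sigma)$. The event $\mathcal E_{j,i}$ that $x^j_i=x$ has probability $1/N$. Consider two kinds of conflicts.
\begin{enumerate}[(a)]
\item $\mathcal E_{j',i'}$ occurs for some $j'$ and some $i'\ne i$. For fixed $(j',i')$, this happens together with $\mathcal E_{j,i}$ with probability $1/N^2$, because $h_{\max(i,i')}$ is independent of all earlier maps.
\item For some $j'\ne j$ and some $k$, we have $y^j_{k-1}\ne y^{j'}_{k-1}$ and $y^j_k=y^{j'}_k$. Fix $(j',k)$ and condition on any $h_1,\dots,h_{k-1}$ with $y^j_{k-1}\ne y^{j'}_{k-1}$. Then $x^j_k$ and $x^{j'}_k$ are independent and uniform. Even given $x^j_k$, the equality $y^j_k=y^{j'}_k$ has probability at most $\sigma/N$. In each of the cases $i<k$, $i=k$, and $i>k$, the conflict therefore happens together with $\mathcal E_{j,i}$ with probability at most $\sigma/N^2$.
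\end{enumerate}
So $\mathcal E_{j,i}$ occurs without a conflict with probability at least $1/N-M\ell(1+\sigma)/N^2\ge1/(2N)$. These conflict-free events are disjoint for distinct pairs $(j,i)$, and each implies that $x$ is covered. Their probabilities sum to at least $M\ell/(2N)\ge1/(16\sigma)$, as claimed.

With $\lceil16\sigma\ln(2N)\rceil=O(\sigma^2)$ independent tables, all points are covered with probability at least $1/2$. We check this and start again if it fails. The tables take $O(\sigma^2(M+\ell\log n))=O(N/\sigma+\sigma^5)=O(N/\sigma)$ words.

To invert a value $y$ of $\psi$, we try every table and every position $i$. We continue a chain from the value $y$ at position $i$ up to position $\ell$ and look up the result. If it belongs to a stored chain $j$, we recompute $x^j_i$ and output it provided that $\psi(x^j_i)=y$. Since every point is covered, this finds all preimages with $\sigma^{O(1)}$ evaluations. Finally, we remove duplicates.
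\end{proof}

\section{Shortest Routes Through Two Pivots}
\label{sec:twopivot}

In this section, $B\subseteq U$ is an arbitrary non-empty set of $\Otilde(n/K)$ pivots, with a fixed order.

\begin{definition}[Windows]
A \emph{window} is a quadruple $(x,p,q,y)\in U\times B\times B\times U$. Its \emph{ends} are $(x,y)$, and its \emph{length} is
\[
\len(x,p,q,y)=d_H(x,p)+d(p,q)+d_H(q,y).
\]
Windows with the same ends are ordered by length, with ties broken by the lexicographic order of $(p,q)$. The first of them is \emph{optimal}, and $D_2(x,y)$ denotes its length.
\end{definition}

There are exactly $|U|^2$ optimal windows. Our goal is to retrieve them without storing them all.

\begin{theorem}
\label{thm:twopivot}
There is a data structure of size $\Otilde(n^2/K)$ that returns the optimal window for given ends, together with its length, in deterministic time $K^{O(\log(\log_K n))}$. It can be built in expected time $\Otilde(n^3)+n^2K^{O(\log(\log_K n))}$.
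\end{theorem}

\subsection{Truncations and Heavy Windows}

\noindent
\textbf{Decomposing the trees.}
For each $p\in B$, fix a shortest-path tree $T_p$ of $H$ rooted at $p$. Let $r=\lceil\log_K|U|\rceil$, and note that $r=O(\log_Kn)$ and $r=O(K)$. We construct nested partitions of $T_p$ into connected \emph{pieces}. The whole tree is the only piece of level $0$. For $i\le r$, a piece of level $i$ will have at most $K^{r-i}$ vertices, and it will be divided into at most $2K^2$ pieces of level $i+1$. On all levels $i\ge r$, the pieces are the single vertices.

To divide a piece of level $i<r$, let $b=K^{r-i-1}$. While more than $b$ vertices remain, take a deepest vertex $v$ whose subtree in the remaining tree has more than $b$ vertices. Turn $\{v\}$ and the subtrees of its children into pieces, and remove them. There are at most $K-1$ rounds, and what remains at the end, if anything, is one more piece. This gives at most $(K-1)(K+3)+1\le2K^2$ pieces with at most $b$ vertices each.

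Let $a^i_p(x)$ be the topmost vertex of the level-$i$ piece of $T_p$ that contains $x$. It is an ancestor of $x$, with $a^0_p(x)=p$ and $a^i_p(x)=x$ for $i\ge r$. The partitions are nested, and the top of a piece is also the top of every smaller piece containing it. Hence
\begin{equation}
\label{eq:tops}
a^i_p\bigl(a^j_p(x)\bigr)=a^{\min(i,j)}_p(x).
\end{equation}
We store the values $a^i_p(x)$ for $i\le r$, the list of subpieces of each piece, and all distances $d_H(x,p)$ and $d(p,q)$. This takes $O(r|B|n)=\Otilde(n^2/K)$ words.

\begin{definition}[Truncations]
For a window $\pi=(x,p,q,y)$ and integers $i,j\ge0$, the window $\pi[i,j]=(a^i_p(x),p,q,a^j_q(y))$ is a \emph{truncation} of $\pi$.
\end{definition}

Lengths and truncations can be computed in constant time. An index above $r$ can be replaced by $r$, so a window has at most $(r+1)^2$ truncations. By~\eqref{eq:tops},
\begin{equation}
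\label{eq:trunc}
\bigl(\pi[i,j]\bigr)[i',j']=\pi[\min(i,i'),\min(j,j')].
\end{equation}

\begin{lemma}
\label{lem:closed}
Every truncation of an optimal window is optimal.
\end{lemma}

\begin{proof}
Let $(x',p,q,y')$ be a truncation of the optimal window $(x,p,q,y)$. For all $p',q'\in B$, the triangle inequality gives
\[
\len(x,p',q',y)\le d_H(x,x')+\len(x',p',q',y')+d_H(y',y).
\]
Equality holds for $(p',q')=(p,q)$, as $x'$ is an ancestor of $x$ in $T_p$ and $y'$ is an ancestor of $y$ in $T_q$. If $(x',p',q',y')$ preceded $(x',p,q,y')$, then $(x,p',q',y)$ would thus precede $(x,p,q,y)$, a contradiction.
\end{proof}

\begin{definition}[Heavy windows and overhang]
An optimal window $(x,p,q,y)$ is \emph{heavy} if $x=p$, or $y=q$, or it is a truncation of more than $K$ optimal windows. All other optimal windows are \emph{light}. An optimal window $\pi$ has \emph{overhang at most $k$} if there are $i,j\ge0$ such that $\pi[i,j]$ is heavy and $\pi=\pi[i+k,j+1]$. We call $(i,j)$ a \emph{witness}.
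\end{definition}

The number of heavy windows is at most $2|B||U|+(r+1)^2|U|^2/K=\Otilde(n^2/K)$, and we store them all. Every optimal window has overhang at most $k$ for all $k\ge r$, with witness $(0,r)$. The following lemma is the key to the construction.

\begin{lemma}
\label{lem:split}
Let $k\ge1$, and let $\pi=(x,p,q,y)$ be an optimal window with overhang at most $2k$. Then $\pi$ has overhang at most $k$, or there are optimal windows $\pi_1=(x_1,p,q,y)$ and $\pi_2=(x,p,q,y_2)$ that both have overhang at most $k$ and have a light truncation in common.
\end{lemma}

\begin{proof}
We use~\eqref{eq:trunc} and Lemma~\ref{lem:closed} throughout. Let $(i,j)$ be a witness, so that $\pi[i,j]$ is heavy and $\pi=\pi[i+2k,j+1]$. Put $\pi_1=\pi[i+k,j+1]$. Its right end is $y$, and $(i,j)$ witnesses that its overhang is at most $k$.

If $\pi_1$ is heavy, then $(i+k,j+1)$ witnesses that $\pi$ has overhang at most $k$, because $\pi=\pi[i+2k,j+1]$ implies $\pi=\pi[i+2k,j+2]$.

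Otherwise, let $j'$ be the smallest index for which $\mu=\pi[i+k,j']$ is light. We have $j'\le j+1$ since $\pi_1$ is light. We have $j'\ge1$ since the right end of $\pi[i+k,0]$ is $q$. Put $\pi_2=\pi[i+2k,j']$, whose left end is $x$. The window $\pi_2[i+k,j'-1]=\pi[i+k,j'-1]$ is heavy by the choice of $j'$. So $(i+k,j'-1)$ witnesses that $\pi_2$ has overhang at most $k$. Finally, $\pi_1[i+k,j']=\mu=\pi_2[i+k,j']$.
\end{proof}

\subsection{Doubling the Overhang}

A \emph{selector} is a data structure with a deterministic query algorithm that maps each pair in $U^2$ to some window with these ends. It \emph{finds} an optimal window if it returns that window when given its ends. We first show how to turn an implicit list into a selector. The list may contain repetitions and windows that are not optimal.

\begin{lemma}
\label{lem:selector}
Consider a list of $N\le n^2K^{O(1)}$ windows in which each entry can be computed deterministically from its index in time $\tau\ge1$. With $O(n^2/K)$ additional words, one obtains a selector with query time $K^{O(1)}\tau$ that finds all optimal windows on the list.
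\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:invert} with $\sigma=K\lceil N/n^2\rceil$ to the map from an index to the ends of its window. At most $n^2/K$ pairs are $\sigma$-frequent, and we store their optimal windows. For any other pair, we compute all entries with these ends and return the first in the order of windows. If there is none, we return a window with these ends and fixed pivots.
\end{proof}

\begin{lemma}
\label{lem:base}
With $O(n^2/K)$ additional words, one obtains a selector with query time $K^{O(1)}$ that finds all optimal windows with overhang at most $1$.
\end{lemma}

\begin{proof}
An index of the list consists of a stored heavy window $(x',p,q,y')$, levels $i,j\in\{0,\dots,r\}$, and two numbers up to $2K^2$. The first number selects a piece of level $i+1$ inside the level-$i$ piece of $T_p$ that contains $x'$. The second does the same for $j$, $T_q$, and $y'$. The entry is $(x,p,q,y)$, where $x$ and $y$ are the tops of the selected pieces. Here and below, undefined entries are filled with an arbitrary fixed window.

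If $\pi$ has overhang at most $1$ with witness $(i,j)$, it arises in this way from $\pi[i,j]$. The list has length $n^2K^{O(1)}$, so Lemma~\ref{lem:selector} applies.
\end{proof}

In the doubling step, we must allow for the given selector to return arbitrary windows on pairs whose optimal window has a large overhang.

\begin{lemma}
\label{lem:double}
Let $\Phi$ be a selector with query time $\tau\ge1$ that finds all optimal windows with overhang at most $k$. With $O(n^2/K)$ additional words, one obtains a selector with query time $K^{O(1)}\tau$ that finds all optimal windows with overhang at most $2k$. The hidden constants do not depend on $k$.
\end{lemma}

\begin{proof}
Let $Z=U^2\times\{0,\dots,r\}^2$ and $\sigma=(r+1)^2K^2$. We apply Lemma~\ref{lem:invert} to the function
\[
\varphi(x,y,i,j)=\Phi(x,y)[i,j]
\]
on $Z$. This takes $O(n^2/K^2)$ words, and at most $|U|^2/K^2$ windows are $\sigma$-frequent. Call an optimal window \emph{exceptional} if one of its truncations is both light and $\sigma$-frequent. A light window is a truncation of at most $K$ optimal windows. There are thus at most $|U|^2/K$ exceptional windows, and we store them.

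The new list has three parts.
\begin{enumerate}[(i)]
\item The windows $\Phi(x,y)$ for all $(x,y)\in U^2$.
\item The exceptional windows.
\item One entry for each $z_1=(x_1,y_1,i_1,j_1)\in Z$ and each $e\in\{1,\dots,\sigma\}$. Let $p,q$ be the pivots of $\mu=\varphi(z_1)$. If $\mu$ is not $\sigma$-frequent and has an $e$-th preimage $(x_2,y_2,i_2,j_2)$ in lexicographic order, the entry is $(x_2,p,q,y_1)$.
\end{enumerate}
The list has length $n^2K^{O(1)}$, and each entry can be computed in time $K^{O(1)}\tau$.

Let $\pi=(x,p,q,y)$ be optimal with overhang at most $2k$. If its overhang is at most $k$, it is in part~(i). Otherwise, take $\pi_1=(x_1,p,q,y)$, $\pi_2=(x,p,q,y_2)$, and their common light truncation $\mu$ from Lemma~\ref{lem:split}. If $\mu$ is $\sigma$-frequent, then $\pi$ is exceptional, because the proof of that lemma obtains $\mu$ as a truncation of $\pi$. So $\pi$ is in part~(ii).

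In the remaining case, $\mu$ is not $\sigma$-frequent. Since $\Phi$ finds both $\pi_1$ and $\pi_2$, the window $\mu$ has a preimage of the form $z_1=(x_1,y,i_1,j_1)$ and one of the form $(x,y_2,i_2,j_2)$. If the latter is its $e$-th preimage, the entry for $(z_1,e)$ in part~(iii) is $\pi$. Lemma~\ref{lem:selector} now gives the selector.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twopivot}]
Start with Lemma~\ref{lem:base} and apply Lemma~\ref{lem:double} $\lceil\log r\rceil$ times. Each selector is fixed before the next one is built, so the functions being inverted are deterministic. The last selector finds all optimal windows. Its query time is $K^{O(1+\log r)}$, which is $K^{O(\log(\log_Kn))}$ as $\log_Kn\ge2$. The trees, the heavy windows, and all selectors together take $\Otilde(n^2/K)$ words.

For the preprocessing, we compute $d$ and $d_H$. For each $(p,y)$, we find the first $q$ minimizing $d(p,q)+d_H(q,y)$. Then we find the first best $p$ for each $(x,y)$. This yields all optimal windows in time $O(n^3)$. Sorting their truncations identifies the heavy ones. The remaining work takes expected time $n^2K^{O(1)}$ times the query time, for each selector.
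\end{proof}

\section{The Additive Distance Oracle}
\label{sec:oracle}

We now choose the pivots and prove the main theorem.

\mainthm*

\subsection{Pivots and Clusters}

\noindent
\textbf{Pivots.}
Fix one shortest path in $G$ for each pair of vertices. The set $B_1\subseteq V$ is a non-empty hitting set of size $\Otilde(n/K)$ for two families. The first contains, for each vertex of degree at least $K$ in $G$, the other endpoints of its $K$ lightest edges. The second contains the first $K$ vertices of each fixed path that has that many; it is used only for reporting paths. The first family guarantees the following property.
\begin{equation}
\label{eq:near}
\text{If $v$ is an endpoint of $e\in E\setminus E(H_0)$, then $d_H(v,q)\le w(e)$ for some $q\in B_1$.}
\end{equation}
For $x,t\in U$, define
\[
D_1(x,t)=\min_{q\in B_1\cup\{x\}}\bigl(d(x,q)+d_H(q,t)\bigr).
\]
These values serve the preprocessing and the analysis. They are neither stored nor computed at query time. For a path $P$ in $G$, let $w_P$ be the largest weight of an edge of $P$ outside $H_0$, or $0$ if there is none.

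\begin{lemma}
\label{lem:onepivot}
Let $P$ be a shortest path in $G$ that ends in $t$, and let $x$ be a copy of a vertex of $P$. Then $D_1(x,t)\le d(x,t)+2w_P$.
\end{lemma}

\begin{proof}
If the part of $P$ from $x$ to $t$ lies in $H_0$, take $q=x$. Otherwise, consider the last edge of this part that is not in $H_0$, and let $v$ be its endpoint on the side of $t$. Then $d_H(v,t)=d(v,t)$. By~\eqref{eq:near}, some $q\in B_1$ has $d(v,q)\le d_H(v,q)\le w_P$. Hence $d(x,q)+d_H(q,t)\le d(x,v)+2w_P+d(v,t)=d(x,t)+2w_P$.
\end{proof}

For each $(s,t)\in U^2$, take the $K$ vertices $x\in U$ with the smallest values of $d_H(s,x)+D_1(x,t)$, breaking ties arbitrarily. Let $B_2\subseteq U$ be a hitting set of size $\Otilde(n/K)$ for these sets. We apply Theorem~\ref{thm:twopivot} to $B=B_1\cup B_2$ and write $\mathsf Q$ for the resulting query time. From now on, $D_2$ refers to this set $B$. Note that $D_1$ does not depend on $B_2$.

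\medskip\noindent
\textbf{Clusters.}
In analogy to the clusters of Thorup and Zwick~\cite{TZ05}, we define for $x,t\in U$
\[
C_t(x)=\{s\in U\mid d_H(s,x)+D_1(x,t)<D_2(s,t)\}.
\]
The vertex $x$ is \emph{large for $t$} if $|C_t(x)|>K^4$, and \emph{small for $t$} otherwise.

\begin{lemma}
\label{lem:large}
For each $t\in U$, at most $|U|/K^3$ vertices are large for $t$.
\end{lemma}

\begin{proof}
Fix $s$, and let $p\in B_2$ be one of the $K$ vertices chosen for $(s,t)$. The minimum defining $D_1(p,t)$ ranges over $B_1\cup\{p\}\subseteq B$, so $D_2(s,t)\le d_H(s,p)+D_1(p,t)$. Every $x$ with $s\in C_t(x)$ therefore has a strictly smaller value than $p$, and there are fewer than $K$ such $x$. Summing over $s$ gives $\sum_x|C_t(x)|\le K|U|$.
\end{proof}

To enumerate a cluster, we run Dijkstra's algorithm with reduced costs, as in $A^*$ search (see, e.g.,~\cite{GH05}). Traversing an edge $\{u,v\}$ of $H$ from $u$ to $v$ is given the cost
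\[
w(u,v)+D_2(u,t)-D_2(v,t).
\]
This is non-negative, since moving the left end of a window from $u$ to $v$ increases its length by at most $w(u,v)$. Let $R_t(x)$ be the sequence of the first $\min(K^4,|U|)$ vertices that the search from $x$ settles, with a fixed rule for ties. The degrees in $H$ are at most $K+2$, so $R_t(x)$ can be computed in time $K^{O(1)}\mathsf Q$. Reduced costs do not change which paths are shortest. The search thus also gives a shortest path in $H$ from $x$ to each vertex of $R_t(x)$.

\begin{lemma}
\label{lem:search}
If $x$ is small for $t$, then $R_t(x)$ contains all of $C_t(x)$.
\end{lemma}

\begin{proof}
The distance from $x$ to $s$ under the reduced costs is $d_H(x,s)+D_2(x,t)-D_2(s,t)$. We have $s\in C_t(x)$ if and only if this number is less than $D_2(x,t)-D_1(x,t)$. That threshold does not depend on $s$, so the vertices of $C_t(x)$ are settled before all others.
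\end{proof}

\subsection{Construction and Analysis}

\noindent
\textbf{Preprocessing and space.}
The oracle stores $H$, the data structure of Theorem~\ref{thm:twopivot}, and the distances $d(p,x)$ for all $p\in B$ and $x\in U$. For each $x\in U$, it stores a pivot $p(x)\in B$ that minimizes $d(x,p(x))$.

Define $\varphi$ on $U^2\times\{1,\dots,K^4\}$ by $\varphi(x,t,i)=(s,t)$ if $s$ is the $i$-th vertex of $R_t(x)$, and by $\varphi(x,t,i)=\bot$ if there is no $i$-th vertex. We apply Lemma~\ref{lem:invert} to $\varphi$ with $\sigma=K^6$, which takes $O(n^2/K^2)$ words. A pair $(x,t)\in U^2$ is \emph{marked} if
\begin{itemize}
\item $x=t$, or
\item $x$ or one of its neighbors in $H$ is large for $t$, or
\item $(x,t)$ is a $\sigma$-frequent value of $\varphi$.
\end{itemize}
By Lemma~\ref{lem:large} and $K\le\sqrt n$, the number of marked pairs is at most
\[
|U|+(K+3)\frac{|U|^2}{K^3}+\frac{|U|^2}{K^2}=O\!\left(\frac{n^2}{K^2}\right).
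\]
We store the exact distance $d(x,t)$ for each of them. The total space is $\Otilde(nK+n^2/K)=\Otilde(n^2/K)$.

The values $D_1$, the hitting sets, and the sizes of all clusters can be computed directly from their definitions in time $\Otilde(n^3)$. The inversion of $\varphi$ is prepared in expected time $n^2K^{O(1)}\mathsf Q$. Together with Theorem~\ref{thm:twopivot}, this gives the claimed preprocessing time.

\medskip\noindent
\textbf{Query algorithm.}
The stored data provide the following upper bound on $d(x,t)$:
\[
b(x,t)=\begin{cases}d(x,t)&\text{if $(x,t)$ is marked,}\\ d(x,p(x))+d(p(x),t)&\text{otherwise.}\end{cases}
\]
Algorithm~\ref{alg:query} answers a query. A pair that is not marked has at most $K^6$ preimages under $\varphi$, and Lemma~\ref{lem:invert} lists them. The query time is therefore $K^{O(1)}\mathsf Q=K^{O(\log(\log_Kn))}$.

\begin{algorithm}[t]
\lIf{$(s,t)$ is marked}{\Return $d(s,t)$}
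$(s,p,q,t)\gets$ the optimal window with ends $(s,t)$\;
$\widehat d\gets d(s,p)+d(p,t)$\;
\ForEach{$(x,t,i)\in\varphi^{-1}(s,t)$}{
compute $R_t(x)$ to obtain $d_H(s,x)$\;
$\widehat d\gets\min\bigl(\widehat d,\ d_H(s,x)+b(x,t)\bigr)$\;
}
\Return $\widehat d$\;
\caption{Answering a query $(s,t)$ in Theorem~\ref{thm:main}.}
\label{alg:query}
\end{algorithm}

\medskip\noindent
\textbf{Stretch.}
The next lemma implies all claims about the error in Theorem~\ref{thm:main}. In particular, $m\le Kn$ gives $H_0=G$ and thus $w_P=0$.

\begin{lemma}
\label{lem:stretch}
Let $s,t\in V$, and let $P$ be any shortest $s$-$t$-path in $G$. Algorithm~\ref{alg:query} returns a value between $d(s,t)$ and $d(s,t)+2w_P$.
\end{lemma}

\begin{proof}
Every candidate value is the length of an $s$-$t$-walk in $G$, which gives the lower bound. Marked pairs are answered exactly, and the initial value of $\widehat d$ is at most $D_2(s,t)$. We may thus assume that $(s,t)$ is not marked and that $D_2(s,t)>d(s,t)+2w_P$.

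Let $u$ be the last vertex of the longest prefix of $P$ that lies in $H_0$. Inserting edges between copies turns this prefix into a path $s=x_0,x_1,\dots,x_h=u$ in $H$. Each $x_i$ is a copy of a vertex of $P$ and satisfies $d_H(s,x_i)=d(s,x_i)$. Lemma~\ref{lem:onepivot} gives
\[
d_H(s,x_i)+D_1(x_i,t)\le d(s,t)+2w_P<D_2(s,t).
\]
Hence $s\in C_t(x_i)$ for all $i$.

As $(s,t)$ is not marked, $x_0$ is small for $t$. Let $i$ be the largest index such that $x=x_i$ is small for $t$. By Lemma~\ref{lem:search}, the vertex $s$ occurs in $R_t(x)$. So the algorithm considers $x$, and $\widehat d\le d(s,x)+b(x,t)$. It remains to show that $b(x,t)\le d(x,t)+2w_P$.

If $(x,t)$ is marked, then $b(x,t)=d(x,t)$. This covers the case $i<h$, in which the neighbor $x_{i+1}$ is large for $t$, and the case $x=t$. If $(x,t)$ is not marked, we therefore have $x=u\ne t$. The edge of $P$ after $u$ is then not in $H_0$, so $d(u,p(u))\le w_P$ by~\eqref{eq:near}. It follows that
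\[
b(u,t)=d(u,p(u))+d(p(u),t)\le d(u,t)+2w_P.\qedhere
\]
\end{proof}

\noindent
\textbf{Reporting paths.}
For each pivot, we also store a shortest-path tree of $G$ rooted at the vertex of which the pivot is a copy. For each marked pair, consider the fixed shortest path between the two original vertices. If it has fewer than $K$ vertices, we store it. Otherwise, we store a vertex of $B_1$ on it. This adds $O(|B|n+K\cdot n^2/K^2)=\Otilde(n^2/K)$ words.

The returned value is the length of a walk with two parts. The first is empty or is a path in $H$ found while computing some $R_t(x)$; we drop its edges between copies of the same vertex. The second is either stored or consists of two paths to the root of a stored tree. The walk can thus be listed in $O(1)$ additional time per edge. This completes the proof of Theorem~\ref{thm:main}.

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Let $C$ be an absolute constant such that both factors $K^{O(\log(\log_Kn))}$ in Theorem~\ref{thm:main} are at most $K^{C\log(\log_Kn)}$. Choose $A\ge4$ with $2C(\log A+2)\le A$. Set $\eta=c/(A\log(2/c))$ and $K=\lceil n^\eta\rceil$. Then $K\le n^{2\eta}\le\sqrt n$ and
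\[
\log(\log_Kn)\le\log(1/\eta)\le(\log A+2)\log(2/c).
\]
Both factors are thus at most $n^{2C\eta(\log A+2)\log(2/c)}\le n^c$. The space is $\Otilde(n^{2-\eta})$, so we can take $\delta=\eta/2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:dso}}
\label{sec:dso}

An \emph{$f$-DSO$^{\le L}$} never underestimates $d(s,t,F)$, but has to meet its stretch only if $G-F$ has a shortest $s$-$t$-path with at most $L$ edges. We obtain one from a replacement path covering. This technique is due to Weimann and Yuster~\cite{WY13}, and its deterministic form based on hashing is due to Karthik and Parter~\cite{KP21}.

\begin{lemma}
\label{lem:short}
Let $G$ be unweighted and $1\le f\le L\le n$. Suppose that every spanning subgraph of $G$ has a DO with stretch $(1,2)$, space $\mathsf S\ge n$, and query time $\mathsf Q$. Then $G$ has an $f$-DSO$^{\le L}$ with stretch $(1,2)$, space $O(fL\log^2n)^{f+1}\cdot\mathsf S$, and query time $\Otilde(fL(\mathsf Q+f^2))$.
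\end{lemma}

\begin{proof}
Encode each pair $e$ of vertices as a distinct non-negative integer $\id(e)<n^2$. Let $z=\lceil2fL\log n\rceil$. For each of the first $z$ primes $\rho$ and each set $R$ of at most $f$ residues modulo $\rho$, we store a DO for the graph obtained by deleting all edges $e$ with $\id(e)\bmod\rho\in R$. The primes are of size $O(z\log z)$, which gives the space bound.

On a query $(s,t,F)$, we take $R=\{\id(e)\bmod\rho\mid e\in F\}$ for each prime $\rho$, query the corresponding DO, and return the smallest answer. None of these graphs contains an edge of $F$, so the answer is at least $d(s,t,F)$.

Let $P$ be a shortest $s$-$t$-path in $G-F$ with at most $L$ edges. The product of $|\id(e)-\id(e')|$ over all $e\in F$ and $e'\in E(P)$ is a positive integer below $n^{2fL}\le2^z$. So one of the $z$ primes does not divide it. The graph queried for that prime contains $P$, and its DO returns at most $d(s,t,F)+2$.
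\end{proof}

Longer paths are handled by the following reduction.

\begin{theorem}[{Bilò et al.~\cite[Theorem~7]{BCCCFS24}}]
\label{thm:reduction}
Suppose that an undirected, unweighted graph with unique shortest paths has an $f$-DSO$^{\le L}$ with stretch $(\alpha,\beta)$, space $\mathsf S_L$, query time $\mathsf Q_L$, and preprocessing time $\mathsf T_L$, where $2\le f\le L\le n$ and $L=\omega(\log n)$. Let $\eps>0$ satisfy $\beta=o(\eps^2L/(f^3\log n))$. Then the graph has a randomized $f$-DSO that, with high probability, has stretch $(\alpha(1{+}\eps),\beta)$, query time $\Otilde(f^5L^{f-1}(\mathsf Q_L+f)/\eps^2)$, space
\[
\mathsf S_L+\Otilde(fL^{2f-1}n)+\Otilde(f^2n^2/L)\cdot O(\log n/\eps)^{f+2},
\]
and preprocessing time $\mathsf T_L+O(L^{3f}n)+\Otilde(f^2mn^2/L)\cdot O(\log n/\eps)^{f+1}$.
\end{theorem}

\dsothm*

\begin{proof}
Apply Corollary~\ref{cor:main} with $W=1$ and $c=\gamma/2$. After decreasing $\delta$ if necessary, we have $\delta\le\gamma/4$ and still $\delta=\Omega(\gamma/\log(2/\gamma))$. The bound on $f$ implies $O(f\log^2n)^{O(f)}=n^{o(1)}$ and $L=(\log n)^{\omega(1)}$. Lemma~\ref{lem:short} gives an $f$-DSO$^{\le L}$ with stretch $(1,2)$,
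\[
\mathsf S_L=L^{f+1}n^{2-\delta+o(1)}=n^{2-\frac{\delta}{f+2}+o(1)},\qquad\text{and}\qquad\mathsf Q_L=\Otilde(Ln^{\gamma/2}).
\]
We have $f\le L$ and $\eps^2L\ge L^{1/3}=\omega(f^3\log n)$, so Theorem~\ref{thm:reduction} applies with $(\alpha,\beta)=(1,2)$.

The second term of its space bound is at most $n^{1+2\delta+o(1)}\le n^{3/2+o(1)}$. The third is $n^{2-\delta/(f+2)+o(1)}/\eps^{f+2}$. The query time is
\[
\Otilde(L^fn^{\gamma/2}/\eps^2)\le\Otilde(L^{f+1}n^{\gamma/2})\le n^{\delta+\gamma/2+o(1)}=O(n^\gamma).
\]
The preprocessing time is polynomial because $L^{f}$ and $\eps^{-f}$ are. Finally, we return the smaller of the answers of this oracle and of the $f$-DSO$^{\le L}$. The error is then at most $2$ whenever $d(s,t,F)\le L$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AG13}
R.~Agarwal and P.~B. Godfrey.
Distance oracles for stretch less than 2.
In \emph{SODA}, 2013.

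\bibitem{ACIM99}
D.~Aingworth, C.~Chekuri, P.~Indyk, and R.~Motwani.
Fast estimation of diameter and shortest paths (without matrix multiplication).
\emph{SIAM J. Comput.}, 28(4), 1999.

\bibitem{AV26}
J.~Alman and V.~Vassilevska Williams.
Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs.
arXiv:2610.06783, 2026.

\bibitem{ACDI23}
B.~Aronov, J.~Cardinal, J.~Dallant, and J.~Iacono.
A general technique for searching in implicit sets via function inversion.
arXiv:2311.12471, 2023.

\bibitem{BCCCFKS24}
D.~Bilò, S.~Chechik, K.~Choudhary, S.~Cohen, T.~Friedrich, S.~Krogmann, and M.~Schirneck.
Approximate distance sensitivity oracles in subquadratic space.
\emph{TheoretiCS}, 3, 2024.

\bibitem{BCCCFS24}
D.~Bilò, S.~Chechik, K.~Choudhary, S.~Cohen, T.~Friedrich, and M.~Schirneck.
Improved distance (sensitivity) oracles with subquadratic space.
In \emph{FOCS}, 2024. Theorem numbers refer to arXiv:2408.10014.

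\bibitem{CCFK17}
S.~Chechik, S.~Cohen, A.~Fiat, and H.~Kaplan.
$(1+\eps)$-approximate $f$-sensitive distance oracles.
In \emph{SODA}, 2017.

\bibitem{CLKR26}
S.~Chechik, G.~Lifshitz, A.~Kadria, and L.~Roditty.
Reading between the levels: new tools for the Thorup--Zwick hierarchy and their applications.
arXiv:2611.01297, 2026.

\bibitem{CZ01}
E.~Cohen and U.~Zwick.
All-pairs small-stretch paths.
\emph{J. Algorithms}, 38(2), 2001.

\bibitem{DGYZ26}
I.~Dinur, A.~Golovnev, C.~Yan, and Y.~Zhu.
Function inversion reporting.
arXiv:2611.13294, 2026.

\bibitem{DHZ00}
D.~Dor, S.~Halperin, and U.~Zwick.
All-pairs almost shortest paths.
\emph{SIAM J. Comput.}, 29(5), 2000.

\bibitem{FN99}
A.~Fiat and M.~Naor.
Rigorous time/space trade-offs for inverting functions.
\emph{SIAM J. Comput.}, 29(3), 1999.

\bibitem{GH05}
A.~V. Goldberg and C.~Harrelson.
Computing the shortest path: $A^*$ search meets graph theory.
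In \emph{SODA}, 2005.

\bibitem{GGHPV20}
A.~Golovnev, S.~Guo, T.~Horel, S.~Park, and V.~Vaikuntanathan.
Data structures meet cryptography: 3SUM with preprocessing.
In \emph{STOC}, 2020.

\bibitem{HLRS26}
B.~Haeupler, Y.~Long, A.~Roeyskoe, and T.~Saranurak.
A constant-approximation distance labeling scheme under polynomially many edge failures.
arXiv:2604.01829, 2026.

\bibitem{Hel80}
M.~E. Hellman.
A cryptanalytic time-memory trade-off.
\emph{IEEE Trans. Inf. Theory}, 26(4), 1980.

\bibitem{KR25}
A.~Kadria and L.~Roditty.
New approximate distance oracles and their applications.
arXiv:2509.00890, 2025.

\bibitem{KP21}
Karthik C.~S. and M.~Parter.
Deterministic replacement path covering.
In \emph{SODA}, 2021.

\bibitem{KP19}
T.~Kopelowitz and E.~Porat.
The strong 3SUM-INDEXING conjecture is false.
arXiv:1907.11206, 2019.

\bibitem{KUZ19}
A.~Kosowski, P.~Uzna\'nski, and G.~Zuzic.
Hardness of exact distance queries in sparse graphs through hub labeling.
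In \emph{PODC}, 2019.

\bibitem{Oec03}
P.~Oechslin.
Making a faster cryptanalytic time-memory trade-off.
In \emph{CRYPTO}, 2003.

\bibitem{PR14}
M.~P\v{a}tra\c{s}cu and L.~Roditty.
Distance oracles beyond the Thorup--Zwick bound.
\emph{SIAM J. Comput.}, 43(1), 2014.

\bibitem{PoR13}
E.~Porat and L.~Roditty.
Preprocess, set, query!
\emph{Algorithmica}, 67(4), 2013.

\bibitem{TZ05}
M.~Thorup and U.~Zwick.
Approximate distance oracles.
\emph{J. ACM}, 52(1), 2005.

\bibitem{WY13}
O.~Weimann and R.~Yuster.
Replacement paths and distance sensitivity oracles via fast matrix multiplication.
\emph{ACM Trans. Algorithms}, 9(2), 2013.

\end{thebibliography}

\end{document}
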